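\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\BP}{\mathrm{BP}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\title{Sharp exponents for telescopic Tate vanishing and hyperdescent}
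\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Kuhn, the action of a finite group $G$ on a $T(n)$-local spectrum becomes nilpotent after tensoring with a finite complex of type $n$. We prove that the exponent of nilpotence is $O(|G|^n)$, which is optimal. We also prove that the exponents along a $\Z_p$-tower are either at most $2$ or of the largest possible order $p^{nk}$, according to whether hyperdescent holds. This determines their growth along the cyclotomic tower, whose failure of hyperdescent disproves the telescope conjecture.
\end{abstract}

\section{Introduction}
The \emph{telescope} $T(n)$ is obtained by inverting a $v_n$-self map of a finite $p$-local spectrum $F$ of type $n$. Much of what is known about $T(n)$-local spectra rests on Kuhn's theorem \cite{Kuhn} that their Tate constructions vanish $T(n)$-locally. The case of the group of order $2$ goes back to Mahowald and Shick \cite{MS}, and there are other proofs in \cite{CM17,CSY22}.

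The \emph{exponent of nilpotence} of Mathew, Naumann, and Noel \cite{MNN17,MNN19} measures how quickly this vanishing occurs. For a spectrum $X$ with an action of a finite group $G$, the exponent $\exp_G(X)$ is the least $d$ such that $X$ is a retract of an object built from induced objects in $d$ steps. Kuhn's theorem says that $\exp_G(F \otimes X)$ is finite when $X$ is $T(n)$-local. It leaves open how this number grows with $G$.

The growth matters for descent along infinite Galois extensions. A \emph{$\Z_p$-tower} is a sequence of spectra $X_k$ with $\Z/p^k$-actions, each of which is the homotopy fixed points of the next. Clausen and Mathew \cite[\S 4]{CM21} showed that hyperdescent amounts to a uniform bound on exponents. Burklund, Hahn, Levy, and Schlank \cite{BHLS} disproved the telescope conjecture by showing that the cyclotomic tower of the $T(n)$-local sphere fails hyperdescent for $n \ge 2$. Its exponents are therefore unbounded. In this paper, we determine their rate of growth, together with the optimal rate in Kuhn's theorem.

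We prove the following:

\begin{theorem}
\label{main}
Let $p$ be any prime, and let $F$ be a finite $p$-local spectrum of type $n \ge 1$.
\begin{enumerate}[(1)]
\item There is a constant $C$, depending only on $F$, such that $$\exp_G(F \otimes X) \le C|G|^n$$ for every finite group $G$ and every $T(n)$-local spectrum $X$ with $G$-action.

\item Let $(X_k)$ be a $\Z_p$-tower of spectra. If $(F \otimes X_k)$ satisfies hyperdescent, then $\exp_{\Z/p^k}(F \otimes X_k) \le 2$ for all $k$. Otherwise, there is a $c > 0$ such that $$\exp_{\Z/p^k}(F \otimes X_k) \ge c\,p^{nk} \quad \text{for all large } k.$$

\item Let $n \ge 2$, and let $(R_k)$ be the cyclotomic $\Z_p$-tower of the $T(n)$-local sphere. Then $\exp_{\Z/p^k}(F \otimes R_k) = \Theta(p^{nk})$.
\end{enumerate}
\end{theorem}

The power $n$ in part (1) is optimal, as trivial actions of cyclic groups show (\Cref{sharp}). For comparison, Kuhn's theorem and induction on a composition series give the bound $|G|^{\gamma}$ with $\gamma = \log_p \exp_{\Z/p}(L_{T(n)}F)$. This $\gamma$ depends on $F$ and is always larger than $n$. We know of no better bound in the literature, and of no rate of growth in part (3). Part (2) strengthens the Clausen--Mathew criterion for $\Z_p$: at height $n$, an estimate $o(p^{nk})$ is as good as a uniform bound.

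For Morava $K$-theory, Tate vanishing comes from the formula $[p](x) = v_nx^{p^n}$ \cite{GS}. The telescope has no complex orientation, but we show that a power of this formula can be realized on a finite complex, as a relation between Euler classes for the circle group (\Cref{euler}). The obstruction to the relation lies in a band along an Adams vanishing line, and we control this band using synthetic spectra.

Two earlier ideas enter here. At height one, Stolz \cite{Stolz} and Meyer \cite{Meyer} compared the Adams filtration of Euler classes with a vanishing line. The method of lifting a $p$-power of a central class and then applying a vanishing line is the one used by Hopkins and Smith \cite{HS} to construct $v_n$-self maps. Equivariant $v_n$-self maps are studied in much greater generality by Burklund, Hausmann, Levy, and Meier \cite{BHLM}, whose results we do not use.

\subsection{Organization of this paper}
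\Cref{background} collects the facts we need about synthetic spectra (\Cref{syn}) and exponents (\Cref{exponents}).

In \Cref{mainsec}, we state the relation between Euler classes, prove it, and deduce \Cref{main}. We end with a criterion for hyperdescent that involves only the individual layers of a tower of commutative rings.

\subsection{Notation}
We fix $p$ and $n \ge 1$ and put $q = p^n$, so that $|v_n| = 2q - 2$. All spectra are $p$-local. A spectrum has \emph{finite type} if it is bounded below and its homology groups are finitely generated over $\Z_{(p)}$. We write $H_*$ for mod $p$ homology and $DF$ for the dual of $F$.

A $G$-spectrum is a functor $BG \to \mathrm{Sp}$, and ordinary spectra are given the trivial action. The circle group is $\T$, and its standard complex character is $L$. We write $L^m$ for the tensor power and $mL$ for the direct sum. A representation $V$ has unit sphere $S(V)$ and Euler class $a_V$, which fit into a cofiber sequence $$S(V)_+ \to S^0 \xrightarrow{a_V} S^V.$$ We say that $a_V$ \emph{vanishes on} $X$ if $X \to X \otimes S^V$ is equivariantly null.

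\section{Background}
\label{background}
\subsection{Synthetic spectra}
\label{syn}
We use synthetic spectra to keep track of Adams filtration while resolving by $\BP$. Our references are \cite{Pst} and \cite[\S 9, Appendix A]{BHS}.

\begin{construction}[Pstr\k{a}gowski]
There is a stable symmetric monoidal $\infty$-category of $\mathrm{H}\Fp$-synthetic spectra, which receives an additive symmetric monoidal functor $\nu$ from spectra. Put $\Sph^{k,s} = \Sigma^{-s}\nu\Sph^{k+s}$, and write $\pi_{k,s}$ for the corresponding homotopy groups. Thus $k$ is the stem, $s$ is the filtration, and $\Sigma\Sph^{k,s} = \Sph^{k+1,s-1}$. We use the convention in which Koszul signs are determined by stems. There is a canonical class $\tau \in \pi_{0,-1}\nu\Sph$.

We work throughout with $\tau$-complete synthetic spectra, and $\nu X$ will denote the $\tau$-completion of the synthetic analogue of $X$.
\end{construction}

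\begin{theorem}[\cite{Pst,BHS}]
\label{synfacts}
Let $X$ be a spectrum of finite type, with Adams $E_2$-page $E_2^{s,t}$.
\begin{enumerate}[(1)]
\item The functor $\nu$ preserves cofiber sequences that are short exact in mod $p$ homology.
\item If $E_2^{s',k+s'} = 0$ for all $s' \ge s$, then $\pi_{k,s}\nu X = 0$.
\item Inverting $\tau$ gives a map $\pi_{k,s}\nu X \to \pi_kX^{\wedge}_p$ whose image is the subgroup of Adams filtration at least $s$. This map is injective if the Adams spectral sequence collapses at $E_2$.
\end{enumerate}
\end{theorem}

\begin{example}
\label{rees}
Put $v_0 = p$. The Adams spectral sequence of $\BP$ collapses, and the Adams filtration is given by the powers of $I = (v_0,v_1,\ldots)$. Hence $\Gamma = \pi_{*,*}\nu\BP$ is the $p$-completed Rees ring of $I$. We write $\widetilde{v}_i \in \pi_{2p^i-2,1}\nu\BP$ for the lift of $v_i$. The same description applies to any free $\BP$-module of finite type. In particular, $\pi_{*,*}\nu(\BP \otimes \BP) = \Gamma[t_1,t_2,\ldots]$, with $t_i$ in filtration $0$.

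For $Z$ of finite type, $M(Z) = \pi_{*,*}\nu(\BP \otimes Z)$ is a comodule over this Hopf algebroid, with cobar complex $\pi_{*,*}\nu(\BP^{\otimes \bullet+1} \otimes Z)$. Modulo $\tau$, the Hopf algebroid becomes the split Hopf algebroid $(Q,Q \otimes P_*)$ of the algebraic Novikov spectral sequence, where $$Q = \Fp[\widetilde{v}_0,\widetilde{v}_1,\ldots], \qquad P_* = \BP_*\BP/I = \Fp[t_1,t_2,\ldots];$$ see \cite{Miller} or \cite[\S 4.4]{Rav86}. So the cobar complex of a comodule killed by $\tau$ is its cobar complex over $P_*$.
\end{example}

We will also need two finite complexes. The first is due to Mitchell and the second to J.~Smith.

\begin{theorem}
\label{complexes}
\begin{enumerate}[(1)]
\item There is a finite spectrum $F_1$ of type $n$ whose cohomology is free over the exterior algebra $E(Q_0,\ldots,Q_{n-1})$.
\item For every $\lambda$, there are a nonzero finite spectrum $Y$ with only even cells and a constant $c$ such that $\Ext_{P_*}^{\sigma,t}(\Fp,H_*Y) = 0$ for $t < \lambda\sigma - c$.
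\end{enumerate}
\end{theorem}

Part (1) is proved in \cite{Mitchell}. For part (2), Smith's idempotent splits off a nonzero summand of a smash power of $\mathbb{CP}^m$ on whose cohomology a prescribed finite set of the operations $P^s_t$ ($s < t$) in the dual of $P_*$ acts freely \cite[\S 8.3, Appendix C]{Rav92}. One then applies the vanishing theorems of \cite{AD,MW}.

\subsection{Exponents and hyperdescent}
\label{exponents}
Let $G$ be a finite group. Its $d$-fold join $G^{*d}$ is a $(d-2)$-connected free $G$-complex of dimension $d - 1$.

\begin{definition}[\cite{MNN17,MNN19}]
The \emph{exponent} $\exp_G(X)$ of a $G$-spectrum $X$ is the least $d \ge 0$ such that $X \otimes G^{*d}_+ \to X$ has a section. It is $\infty$ if there is no such $d$.
\end{definition}

The next lemma is standard.

\begin{lemma}
\label{explem}
Let $X$ be a $G$-spectrum.
\begin{enumerate}[(1)]
\item The following are equivalent: $\exp_G(X) \le d$; $X$ is a retract of an object with a filtration whose $d$ quotients are induced from the trivial group; every composite of $d$ nonequivariantly null maps starting at $X$ is null.
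\item Exponents are subadditive in cofiber sequences. They do not increase under taking retracts or tensoring with another $G$-spectrum.
\item If $\exp_G(X) \le \dim_{\R}V$, then $a_V$ vanishes on $X$. The converse holds if $G$ acts freely on $S(V)$.
\item If $P \le G$ is a Sylow $p$-subgroup, then $\exp_G(X) \le \exp_P(X)$.
\item Suppose that the action on $X$ is trivial and $H \le G$ is normal. Then $$\exp_G(X) \le \exp_H(X)\exp_{G/H}(X).$$ If $G = H \times H'$, then $\exp_G(X) \le \exp_H(X) + \exp_{H'}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first condition implies the second by the skeletal filtration. The second implies the third by induction on $d$, since a nonequivariantly null map out of an induced object is null. The third implies the first because the map from $S^0$ to the cofiber of $G^{*d}_+ \to S^0$ is the $d$th tensor power of a nonequivariantly null map. Part (2) follows.

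For (3), note that $a_V$ vanishes on $X$ exactly when $X \otimes S(V)_+ \to X$ has a section. Put $d = \dim_{\R}V$. Obstruction theory gives a $G$-map $G^{*d} \to S(V)$, and also one in the other direction if $S(V)$ is free.

Induction from a subgroup does not increase exponents, by (1). The transfer composite $X \to G/P_+ \otimes X \to X$ is an underlying equivalence, which gives (4). For (5), put $d = \exp_{G/H}(X)$. Then $X$ is a retract of $X \otimes (G/H)^{*d}_+$, which is built in $d$ steps from sums of suspensions of $G/H_+ \otimes X$. Finally, if $d$ and $d'$ are the exponents for $H$ and $H'$, then $X$ is a retract of $X \otimes (H^{*d} \times H'^{*d'})_+$.
\end{proof}

\begin{example}
\label{sharp}
Let $F$ have type $n$. The spectrum $K(n) \otimes L_{T(n)}F$ is a nonzero sum of suspensions of $K(n)$, and $K(n)^*(B\Z/p^k) = K(n)^*[x]/x^{q^k}$. The Euler class $x^{q^k-1}$ is nonzero, so \Cref{explem} gives $$\exp_{\Z/p^k}(L_{T(n)}F) \ge \exp_{\Z/p^k}(K(n)) \ge 2p^{nk} - 1.$$
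\end{example}

\begin{definition}
A \emph{$\Z_p$-tower} consists of $\Z/p^k$-spectra $X_k$ for $k \ge 0$ and equivariant equivalences $$X_k \simeq X_{k+1}^{h(p^k\Z/p^{k+1}\Z)}.$$ The colimit $X_{\infty} = \colim_k X_k$ carries an action of $\Z$. A tower of spectra killed by a fixed power of $p$ \emph{satisfies hyperdescent} if $X_k \to X_{\infty}^{hp^k\Z}$ is an equivalence for every $k$.
\end{definition}

A $\Z_p$-tower is the same as a sheaf of spectra on finite continuous $\Z_p$-sets, and the condition above says that the sheaf is hypercomplete \cite[\S 4]{CM21}. We will use only the definition.

\begin{remark}
\label{thick}
Any two finite spectra $F$ and $F'$ of type $n$ generate the same thick subcategory \cite{HS}. By \Cref{explem}(2), there is a constant $c$ such that $$\exp_G(F' \otimes X) \le c \cdot \exp_G(F \otimes X)$$ for all $G$ and $X$. Likewise, $(F \otimes X_k)$ satisfies hyperdescent if and only if $(F' \otimes X_k)$ does.
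\end{remark}

\begin{example}
Carmeli, Schlank, and Yanovski \cite{CSY24} construct compatible faithful $(\Z/p^k)^{\times}$-Galois extensions $\Sph_{T(n)}[\omega_{p^k}]$ of the $T(n)$-local sphere. Put $R_k = \Sph_{T(n)}[\omega_{p^{k+1}}]$ if $p$ is odd and $R_k = \Sph_{T(n)}[\omega_{2^{k+2}}]$ if $p = 2$. Then $R_k$ is a $\Z/p^k$-Galois extension of $R_0$. We call $(R_k)$ the \emph{cyclotomic $\Z_p$-tower}.
\end{example}

\begin{theorem}[\cite{BHLS}]
\label{bhls}
For $n \ge 2$, not every $T(n)$-local spectrum is cyclotomically complete. That is, there is a nonzero $T(n)$-local spectrum $M$ such that $M \otimes R_{\infty}$ is $T(n)$-acyclic.
\end{theorem}

\section{Sharp exponents at height $n$}
\label{mainsec}
In a complex oriented theory, the Euler classes of $L$ and $L^p$ are $x$ and $[p](x)$. Part (1) of \Cref{main} will follow from knowing that $[p](x)$ divides $x^q$, and part (2) from knowing that $x^q$ divides $[p](x)$. The next theorem supplies both divisibilities after passing to a fixed power. Since the ratio $q$ is exact, they can be iterated with no further loss.

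\begin{theorem}
\label{euler}
There are a finite spectrum $F_0$ of type $n$, an integer $N \ge 1$, and a map of $\T$-spectra $$v: F_0 \otimes S^{qNL} \to F_0 \otimes S^{NL^p}$$ such that $v \circ a_{qNL} \simeq a_{NL^p}$ and the underlying map of $v$ is a $K(n)$-equivalence.
\end{theorem}

For the rest of the paper, we choose $F_1$ and $Y$ as in \Cref{complexes} with $\lambda = 2q$, and we put $$F_0 = F_1 \otimes Y, \qquad E = F_0 \otimes DF_0.$$ Since $Y$ has type $0$, the spectrum $F_0$ has type $n$. Its endomorphism spectrum $E$ is an $\mathbb{E}_1$-ring in which $p$ is nilpotent.

\subsection{A band along the vanishing line}
We first show that synthetic classes on or above a line of slope $1/(2q-2)$ are detected by a fixed finite stage of the $\BP$-resolution.

\begin{lemma}
\label{line}
There is a constant $c_1$ such that, for every connective finite spectrum $X$, $$\pi_{k,s}\nu(\BP \otimes F_1 \otimes DF_1 \otimes X) = 0 \quad \text{for } k < (2q-2)s - c_1.$$ In particular, $\widetilde{v}_0,\ldots,\widetilde{v}_{n-1}$ are nilpotent in $\pi_{*,*}\nu(\BP \otimes E)$.
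\end{lemma}

\begin{proof}
Let $-c_1$ be the dimension of the bottom cell of $F_1 \otimes DF_1$. By change of rings, the relevant Adams $E_2$-page is Ext over $E(Q_0,Q_1,\ldots)$ of the module $H^*(F_1 \otimes DF_1 \otimes X)$. This module is free over $E(Q_0,\ldots,Q_{n-1})$. So the $E_2$-page is also Ext over $E(Q_n,Q_{n+1},\ldots)$ of a module concentrated in degrees at least $-c_1$. Since $|Q_i| - 1 \ge 2q - 2$ for $i \ge n$, it vanishes in the stated range, and \Cref{synfacts}(2) applies.

For the last claim, take $X$ to be a suspension of $Y \otimes DY$, and note that $\widetilde{v}_i$ has filtration $1$ and stem less than $2q - 2$ for $i < n$.
\end{proof}

\begin{proposition}
\label{band}
There is an integer $\sigma_0 \ge 1$ such that the map $$\pi_{k,s}\nu(E \otimes X) \to \pi_{k,s}\Tot_{\sigma_0}\nu(\BP^{\otimes \bullet+1} \otimes E \otimes X)$$ is injective whenever $X$ is a connective finite spectrum and $k \le (2q-2)s$.
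\end{proposition}

\begin{proof}
By \Cref{synfacts}(1), the fiber of the map to $\Tot_{\sigma-1}$ is $$\Sigma^{-\sigma}\nu\bigl((\BP/\Sph)^{\otimes \sigma} \otimes E \otimes X\bigr).$$ Since $\BP/\Sph$ is $2$-connective, $\pi_{k,s}$ of this fiber vanishes for large $\sigma$. The Tot tower therefore induces a finite filtration on $\pi_{k,s}\nu(E \otimes X)$. Its $\sigma$th quotient is a subquotient of the $\sigma$th cobar cohomology of the comodule $M(E \otimes X)$ of \Cref{rees}, in bidegree $(k+\sigma,s-\sigma)$. We show that this cohomology vanishes for $\sigma > \sigma_0$.

Put $M = M(F_1 \otimes DF_1 \otimes X)$ and $Y' = Y \otimes DY$. Since $\BP \otimes Y'$ is a finite free $\BP$-module, $M(Y')$ is free over $\Gamma$, and $$M(E \otimes X) \cong M \otimes_{\Gamma} M(Y'), \qquad M(Y')/\tau \cong Q \otimes H_*Y'.$$ Filter $M$ by the subcomodules $\tau^iM$. By \Cref{line}, the induced filtration of the cobar complex is finite in each degree. Its quotients are the cobar complexes of the $P_*$-comodules $$(\tau^iM/\tau^{i+1}M) \otimes_{\Fp} H_*Y'.$$

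The $P_*$-coaction preserves the filtration degree. By \Cref{line}, the part of $\tau^iM/\tau^{i+1}M$ in filtration $s - \sigma$ is concentrated in stems at least $(2q-2)(s-\sigma) - c_1$. Filtering this part and $H_*DY$ by degree reduces us to shifts of $H_*Y$. By the choice of $Y$, there is a constant $c_2$, depending only on $Y$, such that the cohomology in question vanishes when $$k + \sigma < (2q-2)(s-\sigma) - c_1 + 2q\sigma - c_2.$$ This inequality is equivalent to $$k < (2q-2)s + \sigma - c_1 - c_2.$$ So any positive integer $\sigma_0 \ge c_1 + c_2$ works.
\end{proof}

\subsection{Proof of \Cref{euler}}
We will use the following elementary fact three times.

\begin{lemma}
\label{binom}
Let $y$ and $z$ be commuting elements of a ring in which $p^e = 0$. If $(y-z)^e = 0$, then $y^{p^{2e}} = z^{p^{2e}}$.
\end{lemma}

\begin{proof}
Expand $(z + (y-z))^{p^{2e}}$. The coefficient $\binom{p^{2e}}{i}$ is divisible by $p^e$ for $0 < i < e$.
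\end{proof}

For $K \ge 1$ and a virtual complex representation $V$ of $\T$, put $$D_K(V) = \Hom(S(KL)_+,S^V)^{h\T}.$$ This is the dual of a Thom spectrum over $\mathbb{CP}^{K-1}$. It has one cell in each dimension $\dim_{\R}V - 2j$ for $0 \le j < K$.

Let $W = L^p - qL$. The functor $\Hom(S(KL)_+,-)^{h\T}$ is lax symmetric monoidal. Applying it to the tensor algebras on $S^W$ and $S^{L^p}$ gives graded $\mathbb{E}_1$-rings $$A_K = \{D_K(iW)\}_{i \ge 0}, \qquad B_K = \{D_K(iL^p)\}_{i \ge 0}.$$ We call $i$ the \emph{weight}. The map $a_{qL}: S^W \to S^{L^p}$ induces a ring map $$\alpha: A_K \to B_K.$$ Both rings are homotopy commutative. Indeed, the swap on $S^V \otimes S^V$ is equivariantly homotopic to the identity for a complex representation $V$, because $U(2)$ is connected. This property passes to inverses and tensor products.

Let $b \in \pi_0D_K(L^p)$ be the restriction of $a_{L^p}$. Its mod $p$ Hurewicz image is zero, so we may choose a lift $\widetilde{b} \in \pi_{0,1}\nu D_K(L^p)$.

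\begin{proposition}
\label{divide}
There is an integer $N \ge 1$, independent of $K$, such that $\widetilde{b}^N$ lies in the image of $$\alpha: \pi_{0,N}\Tot_{\sigma_0}\nu(\BP^{\otimes \bullet+1} \otimes E \otimes A_K) \to \pi_{0,N}\Tot_{\sigma_0}\nu(\BP^{\otimes \bullet+1} \otimes E \otimes B_K)$$ in weight $N$.
\end{proposition}

\begin{proof}
Let $I_n = (v_0,\ldots,v_{n-1}) \subset \BP_*$ and $\mathfrak{a} = (\widetilde{v}_0,\ldots,\widetilde{v}_{n-1}) \subset \Gamma$. By \Cref{line}, we can choose $e > \sigma_0$ such that $p^e = 0$ in $\pi_0E$ and $\mathfrak{a}^e$ maps to zero in $\pi_{*,*}\nu(\BP \otimes E)$. Put $m = p^{2e}$. These choices do not involve $K$.

We begin in cosimplicial degree $0$. The Thom isomorphism gives $$\pi_*(\BP \otimes D_K(V)) = \BP_*[x]/x^K \cdot u_V.$$ In these terms $b = [p](x)u_{L^p}$, and $\alpha(u_W) = x^qu_{L^p}$. Write $$[p](x) = \eta(x) + x^qg(x),$$ where $\eta$ is a polynomial of degree less than $q$. The coefficients of $\eta$ lie in $I_n$, and those of $g$ lie in $I$. By \Cref{rees}, the class $w = g(x)u_W$ has a unique lift $\widetilde{w} \in \pi_{0,1}\nu(\BP \otimes D_K(W))$, and
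\begin{equation}
\label{cong1}
\alpha(\widetilde{w}) \equiv \widetilde{b} \pmod{\mathfrak{a}}.
\end{equation}

Next, we claim that the two cofaces satisfy
\begin{equation}
\label{cong2}
d^0\widetilde{w} \equiv d^1\widetilde{w} \pmod{\mathfrak{a}}
\end{equation}
in $\pi_{0,1}\nu(\BP \otimes \BP \otimes D_K(W))$. By \Cref{rees}, it is enough to show that $d^0w \equiv d^1w$ modulo $I_n$. The class $w$ is defined over all of $\mathbb{CP}^{\infty}$, so we can check this there. The ideal $I_n$ is invariant, $\alpha(w) \equiv b$ modulo $I_n$, and $d^0b = d^1b$. Hence $\alpha(d^0w - d^1w) \equiv 0$ modulo $I_n$. Multiplication by $x^q$ is injective on $(\BP_*\BP/I_n)[[x]]$, which proves the claim.

Now tensor with $E$. Since $\BP$ is an $\mathbb{E}_2$-ring \cite{BM}, we obtain cosimplicial graded $\mathbb{E}_1$-rings $$\mathcal{A}^{\bullet} = \nu(\BP^{\otimes \bullet+1} \otimes E \otimes A_K), \qquad \mathcal{B}^{\bullet} = \nu(\BP^{\otimes \bullet+1} \otimes E \otimes B_K).$$ In each cosimplicial degree, the classes considered above have even stem and come from the homotopy commutative tensor factors other than $E$. They are therefore central. Put $u = \widetilde{w}^m \in \pi_{0,m}\mathcal{A}^0$. Applying \Cref{binom} to (\ref{cong1}) and (\ref{cong2}) gives $$\alpha(u) = \widetilde{b}^m, \qquad d^0u = d^1u.$$

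Consider the multiplicative spectral sequence of the Tot tower of $\mathcal{A}^{\bullet}$. The class $u$ is a $0$-cocycle whose image in every cosimplicial degree is central, so it is central on the $E_2$-page. If a power $y$ of $u$ survives to $E_r$, then $$d_r(y^{p^e}) = p^ey^{p^e-1}d_r(y) = 0.$$ Thus, with $\ell = p^{e\sigma_0}$, the class $u^{\ell}$ lifts to a class $\overline{u} \in \pi_{0,m\ell}\Tot_{\sigma_0}\mathcal{A}^{\bullet}$.

The classes $\alpha(\overline{u})$ and $\widetilde{b}^{m\ell}$ in $\pi_{*,*}\Tot_{\sigma_0}\mathcal{B}^{\bullet}$ have the same image in $\pi_{*,*}\mathcal{B}^0$. Since the Tot filtration is multiplicative, the $(\sigma_0+1)$st power of their difference is zero. Moreover, $\widetilde{b}$ is central, because it comes from the last factor of $$\Tot_{\sigma_0}\mathcal{B}^{\bullet} \simeq \Tot_{\sigma_0}\nu(\BP^{\otimes \bullet+1}) \otimes \nu E \otimes \nu B_K.$$ By \Cref{binom}, $\alpha(\overline{u}^m) = \widetilde{b}^N$ for $N = m^2\ell$.
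\end{proof}

\begin{proof}[Proof of \Cref{euler}]
Take $N$ from \Cref{divide}, and then put $K = qN$. In weight $N$, the map $\alpha$ is multiplication by $a_{KL}$. This map is null, since $a_{KL}$ restricts to zero on $S(KL)$. So the class $$\widetilde{b}^N \in \pi_{0,N}\nu(E \otimes D_K(NL^p))$$ maps to zero in $\Tot_{\sigma_0}$.

The bottom cell of $D_K(NL^p)$ has dimension $2 - (2q-2)N$. Hence $X = \Sigma^{(2q-2)N}D_K(NL^p)$ is connective, and $\widetilde{b}^N$ is an element of $\pi_{(2q-2)N,N}\nu(E \otimes X)$. By \Cref{band}, it is zero. The spectrum $E \otimes X$ is $p$-complete, so inverting $\tau$ gives $b^N = 0$ in $\pi_0(E \otimes D_K(NL^p))$. In other words, the composite $$F_0 \otimes S(qNL)_+ \to F_0 \xrightarrow{a_{NL^p}} F_0 \otimes S^{NL^p}$$ is equivariantly null. A nullhomotopy gives a map $v$ with $v \circ a_{qNL} \simeq a_{NL^p}$.

It remains to identify $v$ in $K(n)$-homology. For a complex representation $V$, the Thom isomorphism gives $$\pi_*(K(n) \otimes F_0 \otimes S^V)^{h\T} \cong K(n)_*(F_0)[[x]],$$ and reduction modulo $x$ gives the underlying homology. The induced map $v_*$ commutes with $x$ and satisfies $$x^{qN}v_* = [p](x)^N = v_n^Nx^{qN}.$$ Since $x$ acts injectively, $v_* = v_n^N$. So the underlying map of $v$ is a $K(n)$-equivalence.
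\end{proof}

\begin{corollary}
\label{iterate}
For every $k \ge 0$, there is a map of $\T$-spectra $$v^{(k)}: F_0 \otimes S^{q^kNL} \to F_0 \otimes S^{NL^{p^k}}$$ which is an underlying $T(n)$-equivalence and satisfies $v^{(k)} \circ a_{q^kNL} \simeq a_{NL^{p^k}}$.
\end{corollary}

\begin{proof}
Write $U \rightsquigarrow U'$ if there is an equivariant map $F_0 \otimes S^U \to F_0 \otimes S^{U'}$ which carries $a_U$ to $a_{U'}$ and is an underlying $K(n)$-equivalence. This relation is transitive, and it is preserved by adding a representation to both sides. So $U \rightsquigarrow U'$ implies $jU \rightsquigarrow jU'$. It is also preserved by pullback along the $p$th power map of $\T$. Thus \Cref{euler} gives $$q^kNL \rightsquigarrow q^{k-1}NL^p \rightsquigarrow \cdots \rightsquigarrow NL^{p^k}.$$ A $K(n)$-equivalence between finite spectra is a $T(n)$-equivalence.
\end{proof}

\subsection{Proof of \Cref{main}}
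Let $L_k$ be the character of $\Z/p^k$ that sends $1$ to $e^{2\pi i/p^k}$. For $j \ge k$, its pullback to $\Z/p^j$ is $L_j^{p^{j-k}}$.

\begin{proof}[Proof of \Cref{main}(1)]
By \Cref{thick}, we may take $F = F_0$. If $X$ is $T(n)$-local, then a $v_n$-self map of $F_0$ acts invertibly on $F_0 \otimes X$, so $F_0 \otimes X \simeq L_{T(n)}F_0 \otimes X$. By \Cref{explem}(2) and (4), it is enough to bound $$f(G) = \exp_G(L_{T(n)}F_0)$$ for $p$-groups $G$.

Restrict the map of \Cref{iterate} to $\Z/p^k \subset \T$. There $L^{p^k}$ is trivial, so its Euler class is null. Since $v^{(k)}$ is a $T(n)$-equivalence, $a_{q^kNL_k}$ vanishes on $L_{T(n)}F_0$. Hence $f(\Z/p^k) \le 2Nq^k$. By \Cref{explem}(5), $f(G)$ is finite for every $p$-group $G$. For $A = \prod_{i=1}^r\Z/p^{k_i}$ with $k_1 \ge \cdots \ge k_r \ge 1$, the same lemma gives
\begin{equation}
\label{abelian}
f(A) \le 2N\sum_{i=1}^rq^{k_i} \le 2N|A|^n.
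\end{equation}

Let $G$ be a nontrivial $p$-group, and let $A$ be maximal among its normal abelian subgroups. Then $A$ is its own centralizer, so $G/A$ embeds in $\Aut(A)$. Write $A = \Z/p^{k_1} \times A'$ as above and put $m = |A'|$. Since $r \le 1 + \log_2m$, the first inequality in (\ref{abelian}) gives $$f(A) \le 2N(1 + \log_2m)m^{-n}|A|^n.$$ So there is an $m_0$, depending only on $N$, such that $f(A) \le |A|^n$ when $m > m_0$. In that case,
\begin{equation}
\label{step}
f(G) \le |A|^nf(G/A).
\end{equation}

Suppose instead that $m \le m_0$. We have $|\End(A)| = p^{k_1}m^2|\End(A')|$. The scalars $(\Z/p^{k_1})^{\times}$ form a central subgroup of $\Aut(A)$ of order at least $p^{k_1}/2$, and they contain a cyclic subgroup of index at most $2$. It follows that $G/A$ has a central cyclic subgroup $Z$ whose index is at most a number $m_1$ depending only on $m_0$. Let $C_1$ be the maximum of $f$ on $p$-groups of order at most $m_1$. Then $$f(G) \le f(A)f(Z)f((G/A)/Z) \le 4N^2C_1|G|^n.$$

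Together with (\ref{step}), this proves $f(G) \le 4N^2C_1|G|^n$ for all $p$-groups, by induction on $|G|$.
\end{proof}

\begin{proof}[Proof of \Cref{main}(2)]
Suppose first that $(F \otimes X_k)$ satisfies hyperdescent. Then $F \otimes X_k$ is the pushforward of $F \otimes X_{\infty}$ along $B\Z \to B\Z/p^k$. So it is a module over the pushforward of the sphere, which is $\Hom(S(L_k)_+,\Sph)$. The class $a_{L_k}$ is zero in this ring, so it vanishes on $F \otimes X_k$. By \Cref{explem}(3), the exponent is at most $2$.

For the second statement, we assume that $$\liminf_{j \to \infty}\, q^{-j}\exp_{\Z/p^j}(F \otimes X_j) = 0$$ and prove hyperdescent. By \Cref{thick}, we may take $F = F_0$. Fix $k$, and for $j \ge k$ put $H_j = p^k\Z/p^j\Z$, so that $X_k \simeq X_j^{hH_j}$.

We first show that the exponents are bounded. Choose $j \ge k$ such that $\exp_{\Z/p^j}(F_0 \otimes X_j) \le 2Nq^{j-k}$. By \Cref{explem}(3), the Euler class of $q^{j-k}NL_j$ vanishes on $F_0 \otimes X_j$. Composing with $v^{(j-k)} \otimes X_j$, we see that the Euler class of $NL_j^{p^{j-k}}$ vanishes there too. This representation is pulled back from $NL_k$. Taking homotopy fixed points for $H_j$ therefore shows that $a_{NL_k}$ vanishes on $F_0 \otimes X_k$. As $k$ was arbitrary,
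\begin{equation}
\label{bounded}
\exp_{\Z/p^k}(F_0 \otimes X_k) \le 2N \quad \text{for all } k.
\end{equation}

The rest is a case of the Clausen--Mathew criterion, which we check directly. We have $S(L_j) = \R/p^j\Z$, and its quotient by $H_j$ is a model for $B(p^k\Z)$. This gives a fiber sequence $$(S^{-L_j} \otimes X_j)^{hH_j} \to X_k \to X_j^{hp^k\Z}.$$ Homotopy fixed points for $\Z$ commute with colimits. So we must show that $$\colim_j\,(F_0 \otimes S^{-L_j} \otimes X_j)^{hH_j} = 0.$$

The transition map from $j$ to $j + a$ is obtained by taking $H_{j+a}$-homotopy fixed points of $$F_0 \otimes S^{-L_{j+a}^{p^a}} \otimes X_{j+a} \to F_0 \otimes S^{-L_{j+a}} \otimes X_{j+a},$$ where the map of spheres is dual to the $p^a$th power map. This map of spheres is a composite of $a$ equivariant maps of degree $p$. Choose $e$ such that $p^e$ kills $F_0$, and take $a = 2Ne$. Then the displayed map is a composite of $2N$ nonequivariantly null maps. It is null by (\ref{bounded}) and \Cref{explem}(1) and (2). Hence the colimit vanishes.
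\end{proof}

\begin{proof}[Proof of \Cref{main}(3)]
The upper bound is part (1). For the lower bound, by part (2), we need only show that $(F \otimes R_k)$ fails hyperdescent. Otherwise, $F \otimes R_0$ would be the fiber of a self-map of $F \otimes R_{\infty}$. With $M$ as in \Cref{bhls}, the spectrum $M \otimes F \otimes R_0$ would then be $T(n)$-acyclic, and hence so would $M \otimes R_0$. Since $R_0$ is faithful, this contradicts $M \ne 0$.
\end{proof}

\subsection{The layers of a tower of commutative rings}
For a commutative ring, the multiplicative norm bounds the exponent of a cyclic $p$-group in terms of the exponent of its subgroup of order $p$. This bound loses a factor of $p^k$, so it is never uniform. By \Cref{main}(2), such a loss is harmless at heights $n \ge 2$. As a result, hyperdescent can be checked one layer at a time.

\begin{theorem}
Let $F$ have type $n \ge 2$, and let $(X_k)$ be a $\Z_p$-tower of $\mathbb{E}_{\infty}$-rings. For $k \ge 1$, let $\varepsilon_k$ be the exponent of $X_k$ for the subgroup of order $p$ in $\Z/p^k$. If $$\liminf_{k \to \infty}\, p^{-(n-1)k}\varepsilon_k = 0,$$ for instance if the $\varepsilon_k$ are bounded, then $(F \otimes X_k)$ satisfies hyperdescent.

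Consequently, there is a $c > 0$ such that the $\Z/p$-Galois extension $R_{k-1} \to R_k$ in the cyclotomic tower has exponent at least $c\,p^{(n-1)k}$ for all large $k$.
\end{theorem}

\begin{proof}
Suppose that $\varepsilon_k$ is finite. Put $G = \Z/p^k$, let $H$ be its subgroup of order $p$, and let $m = \lceil \varepsilon_k/2 \rceil$. By \Cref{explem}(3), the map $\Sph \to X_k \otimes S^{mL_k}$ given by the unit and the Euler class is $H$-equivariantly null.

Apply the norm $Z \mapsto Z^{\otimes G/H}$, which preserves null maps, and compose with the multiplication $X_k^{\otimes G/H} \to X_k$. This shows that the corresponding map $\Sph \to X_k \otimes S^U$ is $G$-equivariantly null, where $U$ is the representation induced from $mL_k|_H$. Since $X_k$ is a ring, $a_U$ vanishes on $X_k$.

The restriction of $U$ to $H$ is a sum of nontrivial characters, so $G$ acts freely on $S(U)$. Therefore $$\exp_G(F \otimes X_k) \le \exp_G(X_k) \le \dim_{\R}U \le (\varepsilon_k + 1)p^{k-1}.$$ Since $n \ge 2$, the right side is $o(p^{nk})$ along a subsequence, and \Cref{main}(2) gives hyperdescent. The last statement follows because $(F \otimes R_k)$ fails hyperdescent.
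\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~W. Anderson and D.~M. Davis. A vanishing theorem in homological algebra. \emph{Comment. Math. Helv.} 48 (1973).

\bibitem{BM} M.~Basterra and M.~A. Mandell. The multiplication on BP. \emph{J. Topol.} 6 (2013).

\bibitem{BHLS} R.~Burklund, J.~Hahn, I.~Levy, and T.~M. Schlank. $K$-theoretic counterexamples to Ravenel's telescope conjecture. arXiv:2310.17459.

\bibitem{BHS} R.~Burklund, J.~Hahn, and A.~Senger. On the boundaries of highly connected, almost closed manifolds. \emph{Acta Math.} 231 (2023).

\bibitem{BHLM} R.~Burklund, M.~Hausmann, I.~Levy, and L.~Meier. Periodicity in $G$-spectra. arXiv:2612.04707.

\bibitem{CSY22} S.~Carmeli, T.~M. Schlank, and L.~Yanovski. Ambidexterity in chromatic homotopy theory. \emph{Invent. Math.} 228 (2022).

\bibitem{CSY24} S.~Carmeli, T.~M. Schlank, and L.~Yanovski. Chromatic cyclotomic extensions. \emph{Geom. Topol.} 28 (2024).

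\bibitem{CM17} D.~Clausen and A.~Mathew. A short proof of telescopic Tate vanishing. \emph{Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{CM21} D.~Clausen and A.~Mathew. Hyperdescent and \'etale $K$-theory. \emph{Invent. Math.} 225 (2021).

\bibitem{GS} J.~P.~C. Greenlees and H.~Sadofsky. The Tate spectrum of $v_n$-periodic complex oriented theories. \emph{Math. Z.} 222 (1996).

\bibitem{HS} M.~J. Hopkins and J.~H. Smith. Nilpotence and stable homotopy theory II. \emph{Ann. of Math.} 148 (1998).

\bibitem{Kuhn} N.~J. Kuhn. Tate cohomology and periodic localization of polynomial functors. \emph{Invent. Math.} 157 (2004).

\bibitem{MS} M.~Mahowald and P.~Shick. Root invariants and periodicity in stable homotopy theory. \emph{Bull. London Math. Soc.} 20 (1988).

\bibitem{MNN17} A.~Mathew, N.~Naumann, and J.~Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.} 305 (2017).

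\bibitem{MNN19} A.~Mathew, N.~Naumann, and J.~Noel. Derived induction and restriction theory. \emph{Geom. Topol.} 23 (2019).

\bibitem{Meyer} D.~M. Meyer. $\Z/p$-equivariant maps between lens spaces and spheres. \emph{Math. Ann.} 312 (1998).

\bibitem{Miller} H.~R. Miller. On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space. \emph{J. Pure Appl. Algebra} 20 (1981).

\bibitem{MW} H.~R. Miller and C.~Wilkerson. Vanishing lines for modules over the Steenrod algebra. \emph{J. Pure Appl. Algebra} 22 (1981).

\bibitem{Mitchell} S.~A. Mitchell. Finite complexes with $A(n)$-free cohomology. \emph{Topology} 24 (1985).

\bibitem{Pst} P.~Pstr\k{a}gowski. Synthetic spectra and the cellular motivic category. \emph{Invent. Math.} 232 (2023).

\bibitem{Rav86} D.~C. Ravenel. \emph{Complex Cobordism and Stable Homotopy Groups of Spheres}. Academic Press, 1986.

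\bibitem{Rav92} D.~C. Ravenel. \emph{Nilpotence and Periodicity in Stable Homotopy Theory}. Ann. of Math. Studies 128, Princeton University Press, 1992.

\bibitem{Stolz} S.~Stolz. The level of real projective spaces. \emph{Comment. Math. Helv.} 64 (1989).

\end{thebibliography}

\end{document}
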